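\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Contractive metrics for scalar conservation laws: beyond monotone data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the monotonicity assumption from the Wasserstein contraction theorem of Bolley, Brenier and Loeper. For $1<p<\infty$ we give an explicit distance between bounded functions, in any dimension, which is contracted by every scalar conservation law and equals $W_p(u_x,v_x)$ on distribution functions. On functions of total variation at most $M$ we obtain a contractive length distance, which in dimension one is generated by the optimal transport of the signed measures $u_x$. Finally, no lower semicontinuous contractive extension of $W_p$ itself admits a curve of finite length from a monotone front to a non-monotone one.
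\end{abstract}

\vspace{8mm}

Kru\v zkov's $L^1$ contraction \cite{K} holds for all bounded entropy solutions of a scalar conservation law, in every dimension. Bolley, Brenier and Loeper \cite{BBL} found that it is the case $p=1$ of a family of estimates: on the line, the Wasserstein distance of order $p$ between the derivatives of two solutions does not increase, provided that both solutions are nondecreasing from $0$ to $1$.

Their theorem has been extended to several dimensions, for solutions monotone in one direction \cite{Br}, to degenerate parabolic equations \cite{JR1}, and in the form of a stability estimate to diagonal systems \cite{JR2}. All these results keep a monotonicity assumption. Without it the derivative is a signed measure, whose positive and negative parts cancel along the evolution, or is not a measure at all.

Here we prove contraction estimates of order $p$ for arbitrary data. One would like a single contractive distance which extends $W_p$ to non-monotone fronts and is still a length distance. We show that this is impossible, and that a contractive distance exists as soon as either requirement is relaxed.

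\section{Introduction to the results}

Let $\Omega=\R^k\times\T^{N-k}$, where $\T=\R/\mathbb Z$ and $0\le k\le N$, and let $f:\R\to\R^N$ be locally Lipschitz. We study the problem
\begin{equation}\label{cl}
u_t+\operatorname{div}f(u)=0\quad\text{on }]0,+\infty[\times\Omega,\qquad u(0,.)=u^0\in L^\infty(\Omega).
\end{equation}
A bounded solution is an {\it entropy solution} if $\eta(u)_t+\operatorname{div}q(u)\le0$ whenever $\eta$ is convex and Lipschitz and $q'=\eta'f'$. We shall use the following classical result (see \cite{K,Da}).

\begin{theo}
Problem \eqref{cl} has a unique entropy solution $u(t,.)=S_tu^0$ in $\mathcal C([0,+\infty[,L^1_{loc}(\Omega))$. Each map $T=S_t$ commutes with translations, fixes constants and satisfies
\begin{equation}\label{Tc}
\int_\Omega(Tu-Tv)_+\,dx\le\int_\Omega(u-v)_+\,dx\qquad\text{for all }u,v\in L^\infty(\Omega).
\end{equation}
\end{theo}

Throughout, $1<p<\infty$ and $M>0$ are fixed. Distances may take the value $+\infty$, lower semicontinuity refers to $L^1_{loc}$ convergence, and $\|.\|_1$ is the $L^1$ norm. A distance is {\it contractive} if it is not increased by any $S_t$, for any flux.

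Let $\U$ be the set of distribution functions of probability measures on $\R$, and $H\in\U$ the Heaviside function. The theorem of \cite{BBL} says that $W_p(u_x,v_x)$ is contractive on $\U$. We call {\it fronts} the elements of
$$\V=\{u\in L^\infty(\R);\ 0\le u\le1,\ u-H\in L^1(\R)\}.$$
This set is preserved by $S_t$, since $S_tH-H$ has compact support.

Our first distance is explicit. We write $\tau_hu(x)=u(x_1+h,x_2,\dots,x_N)$.

\begin{defi}
For $u,v\in L^\infty(\Omega)$ and $h\ge0$ let
$$G_{u,v}(h)=\Bigl(\tfrac12\|\tau_hu-v\|_1+\tfrac12\|\tau_{-h}u-v\|_1-Mh\Bigr)_+.$$
Its nonincreasing convex envelope on $]0,+\infty[$ is
$$\widehat G_{u,v}(h)=\sup_{\theta>0}\,\bigl(K_{u,v}(\theta)-\theta h\bigr),\qquad\text{where}\quad K_{u,v}(\theta)=\inf_{h\ge0}\,\bigl(G_{u,v}(h)+\theta h\bigr).$$
We set
$$E_{p,M}(u,v)^p=p(p-1)\int_0^{+\infty}h^{p-2}\,\widehat G_{u,v}(h)\,dh.$$
\end{defi}

\begin{theo}\label{thE}
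$E_{p,M}$ is a lower semicontinuous distance on $L^\infty(\Omega)$. For all $u^0,\tilde u^0\in L^\infty(\Omega)$ and $t\ge0$,
$$E_{p,M}(S_tu^0,S_t\tilde u^0)\le E_{p,M}(u^0,\tilde u^0).$$
For $u,v\in\U$ we have $E_{p,1}(u,v)=W_p(u_x,v_x)$.
\end{theo}

This contains the theorem of \cite{BBL} and, by Proposition \ref{values}, the multidimensional Wasserstein contraction of \cite{Br}. The same proposition shows that $E_{p,M}$ is finite between any two bounded integrable functions, and that $E_{p,1}$ is finite between any two fronts with $|x|^{p-1}(u-H)\in L^1$.

Our second distance is a transport distance, with no preferred direction. Let $BV_M$ be the set of $u\in L^\infty(\Omega)$ with $|\nabla u|(\Omega)\le M$, and let $Q=\,]0,1[\times\Omega$.

\begin{defi}\label{defD}
Let $u,v\in BV_M$. A path from $u$ to $v$ consists of a bounded function $U\in\mathcal C([0,1],L^1_{loc}(\Omega))$ with $U(0)=u$ and $U(1)=v$, a nonnegative measure $\rho$ on $Q$ and a function $V\in L^p(\rho)$, such that
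$$\partial_sU=V\rho,\qquad|\nabla_xU|\le\rho,\qquad\rho(J\times\Omega)\le M|J|\ \text{ for every interval }J.$$
We let $D_{p,M}(u,v)$ be the infimum of $\|V\|_{L^p(\rho)}$ over all such paths.
\end{defi}

Where $\rho=|\nabla_xU|$, the function $|V|$ is the normal speed of the level sets of $U$. The excess $\rho-|\nabla_xU|$ accounts for waves that have cancelled.

\begin{theo}\label{thD}
$D_{p,M}$ is a length distance on $BV_M$, finite on $BV_M\cap L^1$. For all $u^0,\tilde u^0\in BV_M$ and $t\ge0$, the solutions remain in $BV_M$ and
$$D_{p,M}(S_tu^0,S_t\tilde u^0)\le D_{p,M}(u^0,\tilde u^0).$$
\end{theo}

On the line this distance is canonical. Let us allow signed transport plans in the definition of $W_p$. For $u,v\in BV_M$ with $u(-\infty)=v(-\infty)$ we put
$$C_{p,M}(u,v)^p=\inf_\pi\int_{\R^2}|y-y'|^p\,d|\pi|(y,y'),$$
the infimum being over the signed measures $\pi$ with marginals $u_x$ and $v_x$ and with $|\pi|(\R^2)\le M$. If $u(-\infty)\ne v(-\infty)$ we put $C_{p,M}(u,v)=+\infty$.

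\begin{theo}\label{th1d}
If $\Omega=\R$, then $D_{p,M}$ is the largest lower semicontinuous distance on $BV_M$ which is bounded by $C_{p,M}$. Moreover $E_{p,M}\le D_{p,M}\le C_{p,M}$, and for $M=1$ these three quantities equal $W_p(u_x,v_x)$ on $\U$.
\end{theo}

Thus Theorem \ref{thD} also contains the theorem of \cite{BBL}. The cost $C_{p,M}$ itself is not contractive (Remark \ref{examples}).

A non-monotone front has total variation larger than $1$. To reach it with $D_{p,M}$ we must take $M>1$, which changes the distance on $\U$. On the other hand $E_{p,1}$ does extend $W_p$, but it is not a length distance. Our last theorem shows that this alternative is unavoidable, and gives a sharp lower bound.

\begin{theo}\label{thR}
Let $\dd$ be a lower semicontinuous contractive distance on $\V$ such that $\dd(u,v)\ge W_p(u_x,v_x)$ on $\U\cap\V$. Then:

i) $\dd(u,H)\ge E_{p,1}(u,H)$ for every $u\in\V$ with $u\ge H$;

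ii) no curve of finite $\dd$-length joins a point of $\V\setminus\U$ to a point of $\U\cap\V$.
\end{theo}

We do not know the smallest contractive extension of $W_p$ on general pairs of fronts.

Several of our tools come from earlier work. On $\U$, the formula for $E_{p,1}$ reduces to a known expression of $W_p^p$ in terms of distribution functions (see \cite{JR1}), and $K_{u,v}$ is modelled on the $K$-functional of interpolation theory. Definition \ref{defD} adapts the formula of Benamou and Brenier \cite{BB}; without a bound on the perimeter, metrics based on the normal speed are known to degenerate \cite{MM}. Proving contraction by evolving a whole path is the method of \cite{Bre,OW}. Transport costs for signed measures with bounded mass were studied in \cite{AMS,Ma}. The estimates of \cite{CDL,EGO} are of another kind, since they transport the solution rather than its derivative.

Section \ref{s2} gives the metric properties of $E_{p,M}$ and $D_{p,M}$, and Section \ref{s3} proves their contraction. Theorems \ref{th1d} and \ref{thR} are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} deals with diffusion terms.

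\section{Extended Wasserstein distances}\label{s2}

For $u,v\in\U$, with generalized inverses $u^{-1}$ and $v^{-1}$, we recall from \cite{V} that
\begin{equation}\label{quant}
W_p(u_x,v_x)=\|u^{-1}-v^{-1}\|_{L^p(0,1)},\qquad\|u-v\|_1=\|u^{-1}-v^{-1}\|_{L^1(0,1)}.
\end{equation}
We shall also use, for $z\in\R$ and $h\ge0$, the identities
\begin{equation}\label{id}
\frac{|z-h|+|z+h|}2-h=(|z|-h)_+,\qquad|z|^p=p(p-1)\int_0^{+\infty}h^{p-2}(|z|-h)_+\,dh.
\end{equation}

\subsection{The distance $E_{p,M}$}

\begin{prop}\label{Edist}
$E_{p,M}$ is a lower semicontinuous distance on $L^\infty(\Omega)$.
\end{prop}

\pf We have $0\le\widehat G\le G$ and $G_{u,v}=G_{v,u}$. If $u=v$, then $G_{u,v}(0)=0$, so $K_{u,v}=0$ and $E_{p,M}(u,v)=0$. Conversely, if $E_{p,M}(u,v)=0$, then $\widehat G_{u,v}=0$, so $K_{u,v}=0$. Hence $G_{u,v}(h_n)\to0$ for some $h_n\to0$, which gives $u=v$.

The triangle inequality in $L^1$ gives $G_{u,w}(h+h')\le G_{u,v}(h)+G_{v,w}(h')$. Therefore $K_{u,w}\le K_{u,v}+K_{v,w}$, and for $0<\lambda<1$
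$$\widehat G_{u,w}(h)\le\widehat G_{u,v}(\lambda h)+\widehat G_{v,w}((1-\lambda)h).$$
With $A=E_{p,M}(u,v)$ and $B=E_{p,M}(v,w)$, integration yields
\begin{equation}\label{tri}
E_{p,M}(u,w)^p\le\lambda^{1-p}A^p+(1-\lambda)^{1-p}B^p.
\end{equation}
When $A$ and $B$ are positive and finite, the choice $\lambda=A/(A+B)$ makes the right-hand side equal to $(A+B)^p$. The other cases are trivial.

By Fatou's lemma, $G_{u,v}(h)$ is jointly lower semicontinuous in $(u,v,h)$. Since the term $\theta h$ is coercive, $K_{u,v}(\theta)$ is lower semicontinuous in $(u,v)$. So is the supremum $\widehat G_{u,v}(h)$, and so is $E_{p,M}$ by Fatou's lemma again.\fin

\begin{prop}\label{values}
i) Let $\Omega=\R\times\T^{N-1}$, and suppose that $u(.,x')$ and $v(.,x')$ belong to $\U$ for almost every $x'$. Then
$$E_{p,1}(u,v)^p=\int_{\T^{N-1}}W_p\bigl(u_{x_1}(.,x'),v_{x_1}(.,x')\bigr)^p\,dx'.$$

ii) $E_{p,M}$ is finite on $L^1\cap L^\infty(\Omega)$.

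iii) If $u\in\V$, then $E_{p,1}(u,H)^p\le p\int_\R|x|^{p-1}|u-H|\,dx$.
\end{prop}

\pf {\it i)} Let $Z(w,x')$ be the difference of the generalized inverses. By \eqref{quant}, $\|\tau_hu-v\|_1=\iint|Z-h|\,dw\,dx'$. By \eqref{id} it follows that $G_{u,v}(h)=\iint(|Z|-h)_+\,dw\,dx'$. This function is either identically infinite, or finite, convex and nonincreasing. In both cases $\widehat G_{u,v}=G_{u,v}$, and we conclude by \eqref{id}.

{\it ii)} Here $G_{u,v}(h)\le(\|u\|_1+\|v\|_1-Mh)_+$.

{\it iii)} The function $\frac12|u-\tau_hH|+\frac12|u-\tau_{-h}H|$ equals $\frac12$ for $|x|<h$ and $|u-H|$ for $|x|>h$. Hence, for $M=1$,
\begin{equation}\label{GH}
G_{u,H}(h)=\int_{|x|>h}|u-H|\,dx,
\end{equation}
and it remains to integrate in $h$.\fin

\subsection{The distance $D_{p,M}$}

Put $\gamma=1-1/p$. Along a path, each $U(s)$ belongs to $BV_M$, by lower semicontinuity of the total variation. Moreover H\"older's inequality gives
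\begin{equation}\label{holder}
\|U(s)-U(s')\|_1\le(M|s-s'|)^\gamma\,\|V\|_{L^p(\rho)}.
\end{equation}

\begin{prop}\label{Ddist}
$D_{p,M}$ is a length distance on $BV_M$, and
$$M^{-\gamma}\|u-v\|_1\le D_{p,M}(u,v),\qquad D_{p,M}(u,0)\le pM^{-\gamma}\|u\|_1.$$
If $u,v\in BV_{M'}$ with $M'<M$, then $D_{p,M}(u,v)\le(M-M')^{-\gamma}\|u-v\|_1$.
\end{prop}

\pf The lower bound follows from \eqref{holder}. Constant paths show that $D_{p,M}(u,u)=0$, and paths can be reversed. Running a path on an interval of length $\lambda$ multiplies $\int|V|^pd\rho$ by $\lambda^{1-p}$. Concatenation therefore gives the analogue of \eqref{tri}, hence the triangle inequality. The same scaling gives
$$D_{p,M}(U(s),U(s'))\le(s'-s)^\gamma\Bigl(\int_{]s,s'[\times\Omega}|V|^p\,d\rho\Bigr)^{1/p}.$$
Summing over a subdivision and using H\"older's inequality, we see that the curve $U$ has length at most $\|V\|_{L^p(\rho)}$. So $D_{p,M}$ is a length distance.

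For the two upper bounds we may assume that the $L^1$ norms are positive and finite. We take respectively
\begin{align*}
U&=(1-s^p)u,&\rho&=\Bigl((1-s^p)|\nabla u|+s^pM\frac{|u|}{\|u\|_1}\Bigr)ds,\\
U&=(1-s)u+sv,&\rho&=\Bigl((1-s)|\nabla u|+s|\nabla v|+(M-M')\frac{|u-v|}{\|u-v\|_1}\Bigr)ds.
\end{align*}
Then $|V|\le p\|u\|_1/(Ms)$ in the first case and $|V|\le\|u-v\|_1/(M-M')$ in the second. We conclude from $\int|V|^pd\rho=\int|V|^{p-1}|\partial_sU|$.\fin

Thus $D_{p,M}$ is equivalent to the $L^1$ distance on $BV_{M'}$ for each $M'<M$, and $M^\gamma D_{p,M}(u,v)\to\|u-v\|_1$ as $M\to\infty$. It is for data with total variation equal or close to $M$ that it behaves like $W_p$; see Remark \ref{examples}.

\section{The contraction property: Theorems \ref{thE} and \ref{thD}}\label{s3}

In this section $T:L^\infty(\Omega)\to L^\infty(\Omega)$ is any map which commutes with translations, fixes constants and satisfies \eqref{Tc}. Such a map preserves order and does not increase $L^1$ distances.

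\subsection{Proof of Theorem \ref{thE}}

For every $h\in\R$,
$$\|\tau_hTu-Tv\|_1=\|T\tau_hu-Tv\|_1\le\|\tau_hu-v\|_1.$$
Hence $G_{Tu,Tv}\le G_{u,v}$. The same inequality follows for $K$, for $\widehat G$ and for $E_{p,M}$. The other assertions are Propositions \ref{Edist} and \ref{values}.\fin

\subsection{Proof of Theorem \ref{thD}}

Let $(U,\rho,V)$ be a path from $u$ to $v$, and put $\widetilde U(s)=T(U(s))$. This function is bounded, and it is continuous in $s$ by \eqref{holder}. We shall find $\tilde\rho$ and $\widetilde V$ such that $(\widetilde U,\tilde\rho,\widetilde V)$ satisfies the conditions of Definition \ref{defD} and
\begin{equation}\label{cvx}
\int_Q(|\widetilde V|-h)_+\,d\tilde\rho\le\int_Q(|V|-h)_+\,d\rho\qquad\text{for all }h>0.
\end{equation}
Applied to a constant path, this shows that $T$ preserves $BV_M$. In general it gives $\|\widetilde V\|_{L^p(\tilde\rho)}\le\|V\|_{L^p(\rho)}$ by \eqref{id}. Together with Proposition \ref{Ddist}, this proves the theorem. The measure $\tilde\rho$ will be a weak derivative of $T$ at $U$ in the direction $\rho$.

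\medskip
{\it Step 1: regularization.} We extend the path to $s\le0$ by $U=u$, $\rho=|\nabla u|\,ds$, $V=0$, and likewise to $s\ge1$ with $v$. Let $U^\delta$ and $\rho^\delta$ be the convolutions of $U$ and $\rho$ with a standard mollifier of radius $\delta$ in $(s,x)$. These functions are smooth and bounded, and $\int_\Omega\rho^\delta(s,x)\,dx\le M$.

The full gradient $\nabla U=(\partial_sU,\nabla_xU)$ is a finite measure on $J\times\Omega$ for each bounded interval $J$. Hence $\nabla U^\delta\in L^1(J\times\Omega)$, and $\|U^\delta-U\|_{L^1(Q)}\to0$. For $z\in\R^{1+N}$ let $I(z)$ be the total mass of the measure $(z\cdot\nabla U-\rho)_+$ on $\R\times\Omega$. By Jensen's inequality,
$$\int_Q(z\cdot\nabla U^\delta-\rho^\delta)_+\le I(z).$$

{\it Step 2: construction of $\tilde\rho$.} Put $\widetilde U^\delta(s)=T(U^\delta(s))$ and, for $\eps>0$,
$$r_\eps(s)=\frac1\eps\Bigl[T\bigl(U^\delta(s)+\eps\rho^\delta(s)\bigr)-T\bigl(U^\delta(s)\bigr)\Bigr].$$
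By \eqref{Tc}, $r_\eps(s)$ is nonnegative, has integral at most $M$, and depends continuously on $s$ in $L^1(\Omega)$. For $z=(\sigma,\omega)$ we apply \eqref{Tc} to the two functions $U^\delta(s+\eps\sigma,.+\eps\omega)$ and $U^\delta(s)+\eps\rho^\delta(s)$, and we integrate in $s$. Since $T$ commutes with translations, we get
$$\int_Q\Bigl(\frac{\widetilde U^\delta(.+\eps z)-\widetilde U^\delta}\eps-r_\eps\Bigr)_+\le\int_Q\Bigl(\frac{U^\delta(.+\eps z)-U^\delta}\eps-\rho^\delta\Bigr)_+.$$
As $\eps\to0$, the right-hand side converges to a limit which is at most $I(z)$.

Let $\tilde\rho^\delta$ be a vague cluster point of $r_\eps$ as $\eps\to0$, and let $\tilde\rho$ be a vague cluster point of $\tilde\rho^\delta$ as $\delta\to0$. These measures do not depend on $z$, and $\tilde\rho(J\times\Omega)\le M|J|$ for every interval $J$. Also $\|\widetilde U^\delta-\widetilde U\|_{L^1(Q)}\to0$, because $T$ is an $L^1$ contraction. Testing the last inequality and passing to the two limits, we obtain
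\begin{equation}\label{key}
\langle z\cdot\nabla\widetilde U,\varphi\rangle-\int_Q\varphi\,d\tilde\rho\le I(z)
\end{equation}
for all $z\in\R^{1+N}$ and all $\varphi\in\mathcal C_c^\infty(Q)$ with $0\le\varphi\le1$.

\medskip
{\it Step 3: conclusion.} For $z=(0,\omega)$ with $|\omega|=1$ we have $I(z)=0$. So $\omega\cdot\nabla_x\widetilde U\le\tilde\rho$ for all unit vectors $\omega$, that is, $|\nabla_x\widetilde U|\le\tilde\rho$.

For $z=(\pm1/h,0)$, inequality \eqref{key} shows that $\partial_s\widetilde U$ is a finite measure and that
$$(\pm\partial_s\widetilde U-h\tilde\rho)_+(Q)\le\int_Q(\pm V-h)_+\,d\rho.$$
The right-hand side tends to $0$ as $h\to\infty$. Hence $\partial_s\widetilde U$ has no singular part with respect to $\tilde\rho$, and we can write $\partial_s\widetilde U=\widetilde V\tilde\rho$. Adding the inequalities for the two signs gives \eqref{cvx}.\fin

\section{The one-dimensional case: Theorem \ref{th1d}}\label{s4}

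Here $\Omega=\R$. The main point is the following local computation.

\begin{lemme}\label{smooth}
Let $\dd$ be a distance on $BV_M$ with $\dd\le C_{p,M}$. Let $U$ and $\rho$ be smooth on $[s_1,s_2]\times\R$, with $\rho>|\partial_xU|$ and $\int\rho(s,x)\,dx\le M$ for all $s$. Assume that, for some $n$, the function $U$ is constant on $[s_1,s_2]\times[n,+\infty[$ and on $[s_1,s_2]\times\,]-\infty,-n]$. Then
$$\dd(U(s_1),U(s_2))\le\int_{s_1}^{s_2}\alpha(s)\,ds,\qquad\text{where}\quad\alpha(s)^p=\int_\R\frac{|\partial_sU|^p}{\rho^{p-1}}\,dx.$$
\end{lemme}

\pf Put $V=\partial_sU/\rho$, fix $s_0$, and define
$$F^\pm(s,x)=\frac12\Bigl(\int_{-\infty}^x\rho(s_0,y)\,dy+(s-s_0)(V\partial_xU)(s_0,x)\pm U(s,x)\Bigr).$$
Then $U=F^+-F^-$, and $F^\pm$ does not depend on $s$ for $|x|\ge n$. For $s$ near $s_0$ the functions $\partial_xF^\pm$ are positive, and the sum of their integrals is at most $M$. At $s=s_0$ we have
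$$\partial_xF^++\partial_xF^-=\rho,\qquad\partial_sF^\pm=\pm V\,\partial_xF^\pm.$$

Let $X^\pm(s,.)$ be the inverse of $F^\pm(s,.)$. It is smooth, it is defined on an interval independent of $s$, and it does not depend on $s$ outside a compact subinterval. At $s=s_0$ it satisfies $\partial_sX^\pm=\mp V(s_0,X^\pm)$.

Let $\pi^\pm$ be the image of the Lebesgue measure under $(X^\pm(s_0,.),X^\pm(s,.))$. The plan $\pi^+-\pi^-$ is admissible for $C_{p,M}(U(s_0),U(s))$, so
$$\dd(U(s_0),U(s))^p\le\sum_\pm\int|X^\pm(s,w)-X^\pm(s_0,w)|^p\,dw=|s-s_0|^p\bigl(\alpha(s_0)^p+o(1)\bigr).$$
It follows that $s\mapsto\dd(U(s_1),U(s))$ is finite and continuous, and that its upper Dini derivative is everywhere bounded by the continuous function $\alpha$.\fin

We now prove Theorem \ref{th1d} in four steps.

\medskip
{\it Step 1: $E_{p,M}\le C_{p,M}$ and $D_{p,M}\le C_{p,M}$.} Let $\pi$ be an admissible plan of finite cost. For almost every $x$,
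$$\tau_hu(x)-v(x)=\int\bigl({\bf 1}_{\{y-h\le x\}}-{\bf 1}_{\{y'\le x\}}\bigr)\,d\pi(y,y').$$
Hence $\|\tau_hu-v\|_1\le\int|y-y'-h|\,d|\pi|$. Since $|\pi|(\R^2)\le M$, the identities \eqref{id} give $G_{u,v}(h)\le\int(|y-y'|-h)_+\,d|\pi|$, and then the first inequality.

Next let $U(s,x)=u(-\infty)+\pi(\{(1-s)y+sy'\le x\})$, and let $\rho$ be the image of $ds\otimes|\pi|$ under $(s,y,y')\mapsto(s,(1-s)y+sy')$. The derivatives $\partial_xU$ and $\partial_sU$ are the images of $ds\otimes\pi$ and $(y-y')\,ds\otimes\pi$ under the same map. This defines a path, and $\int|V|^pd\rho\le\int|y-y'|^pd|\pi|$ by Jensen's inequality.

\medskip
{\it Step 2: $D_{p,M}$ is lower semicontinuous.} Take paths $(U_n,\rho_n,V_n)$ whose end points converge in $L^1_{loc}$ and such that $\|V_n\|_{L^p(\rho_n)}\to A<\infty$. By \eqref{holder} and the bound on the variation, the $U_n$ are uniformly bounded and equicontinuous in $s$. By the theorems of Helly and Ascoli, along a subsequence $U_n\to U$ in $\mathcal C([0,1],L^1_{loc})$ and $\rho_n\to\rho$ vaguely. The constraints on $\rho_n$ pass to the limit. H\"older's inequality gives in the limit
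$$|\langle\partial_sU,\varphi\rangle|\le A\,\|\varphi\|_{L^{p/(p-1)}(\rho)}\qquad\text{for all }\varphi\in\mathcal C_c^\infty(Q).$$
So $\partial_sU=V\rho$ with $\|V\|_{L^p(\rho)}\le A$.

\medskip
{\it Step 3: maximality.} Let $\dd\le C_{p,M}$ be a lower semicontinuous distance, and let $(U,\rho,V)$ be a path from $u$ to $v$. We regularize it as in Section \ref{s3} and consider $U^\delta$ and $\rho^\delta$ for $-\delta\le s\le1+\delta$. Then $|\partial_xU^\delta|\le\rho^\delta$ and, by H\"older's inequality and with the convention $0/0=0$,
$$\iint\frac{|\partial_sU^\delta|^p}{(\rho^\delta)^{p-1}}\,dx\,ds\le\|V\|_{L^p(\rho)}^p.$$
The limits $\ell_\pm$ of $U^\delta(s,.)$ at $\pm\infty$ do not depend on $s$, by \eqref{holder}. They are attained uniformly in $s$, because $\rho$ is finite on $[-2\delta,1+2\delta]\times\R$. Let $\ell(x)=\ell_\pm$ for $\pm x>0$, and let $\eps_n$ be the supremum of $|U^\delta-\ell|$ on $\{|x|\ge n\}$. Thus $\eps_n\to0$.

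Fix $0<\kappa<1$. Choose a smooth $\chi_n:\R\to[0,1]$, equal to $1$ on $[-n,n]$ and to $0$ outside $[-n-1,n+1]$, with $|\chi_n'|\le2$. For large $n$ there is a smooth function $\beta_n>0$ on $\R$ with $\int\beta_n\le\kappa M$ and with $\beta_n>2\eps_n$ on $\{n\le|x|\le n+1\}$. The functions
$$U_n=(1-\kappa)\bigl(\chi_nU^\delta+(1-\chi_n)\ell\bigr),\qquad\rho_n=(1-\kappa)\rho^\delta+\beta_n$$
satisfy the assumptions of Lemma \ref{smooth}. Moreover $|\partial_sU_n|^p/\rho_n^{p-1}\le|\partial_sU^\delta|^p/(\rho^\delta)^{p-1}$. Hence
$$\dd\bigl(U_n(-\delta),U_n(1+\delta)\bigr)\le(1+2\delta)^\gamma\,\|V\|_{L^p(\rho)}.$$
We let successively $n\to\infty$, $\kappa\to0$ and $\delta\to0$. The end points converge to $u$ and $v$ in $L^1_{loc}$, so $\dd(u,v)\le\|V\|_{L^p(\rho)}$. Therefore $\dd\le D_{p,M}$.

\medskip
{\it Step 4: conclusion.} Step 3 applies to $\dd=E_{p,M}$ and gives $E_{p,M}\le D_{p,M}$. For $u,v\in\U$ we have $C_{p,1}(u,v)\le W_p(u_x,v_x)=E_{p,1}(u,v)$, so all these quantities coincide.\fin

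\begin{remark}\label{examples}\rm
{\it i)} The three quantities also coincide on some non-monotone data. Let $u=u_1-u_2$ and $v=v_1-v_2$ with $u_i,v_i\in\U$. Suppose that $(u_i)_x$ and $(v_i)_x$ are supported in an interval $J_i$, and that both intervals have length at most $L=\operatorname{dist}(J_1,J_2)$. For $|h|\le L$ we have $\|\tau_hu-v\|_1=\sum_i\|\tau_hu_i-v_i\|_1$. So $G_{u,v}$, computed with $M=2$, is the sum of the $G_{u_i,v_i}$, computed with $M=1$; for $h\ge L$ all three vanish. Hence
$$E_{p,2}(u,v)^p=D_{p,2}(u,v)^p=C_{p,2}(u,v)^p=\sum_{i=1,2}W_p\bigl((u_i)_x,(v_i)_x\bigr)^p.$$

{\it ii)} The cost $C_{p,M}$ is not contractive. For $f(u)=|u|$ and $u^0=-\tilde u^0={\bf 1}_{[0,1]}$, the two solutions travel with velocities $1$ and $-1$. For $M=2$ there is only one admissible plan, and $C_{p,2}^p=|1-2t|^p+|1+2t|^p$ increases with $t$.
\end{remark}

\section{Limits of the extension: Theorem \ref{thR}}\label{s5}

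Let $\dd$ be as in Theorem \ref{thR}. For $u\in\V$ we write
$$\Psi_u(x)=\int_{-\infty}^xu(y)\,dy,\qquad m_u=\int_\R(H-u)\,dx.$$
The function $\Psi_u$ is nondecreasing and $1$-Lipschitz. It lies above its two asymptotes $0$ and $x-m_u$, and it is convex exactly when $u\in\U$.

The idea is to build maps which contract $\dd$ and send fronts to monotone profiles with two jumps. A change $\eps$ in the height of the step between the jumps costs $\eps^{1/p}$, so this height must be constant along a curve of finite length.

\subsection{Some contractions of $\dd$}

We recall the Hopf--Lax formula (see \cite{Da,KR}). If $f$ is convex and $f(0)=0$, then
$$\Psi_{S_tu}(x)=\inf_y\Bigl\{\Psi_u(y)+tf^*\Bigl(\frac{x-y}t\Bigr)\Bigr\},$$
where $f^*$ is the Legendre transform of $f$. If $f$ is concave and $f(0)=0$, then
$$\Psi_{S_tu}(x)=\sup_y\Bigl\{\Psi_u(y)-t(-f)^*\Bigl(\frac{y-x}t\Bigr)\Bigr\}.$$
In particular $\Psi^{**}$ denotes the convex envelope of $\Psi$.

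\begin{lemme}\label{maps}
The following maps from $\V$ to $\V$ do not increase $\dd$:

i) the map $P$ defined by $\Psi_{Pu}=\Psi_u^{**}$, which takes its values in $\U$ and preserves $m_u$;

ii) for $c_1,c_2\ge0$, the map $R=R_{c_1,c_2}$ defined by
$$\Psi_{Ru}(x)=\max\{\Psi_u(x),\ c_1,\ x-m_u+c_2\}-c_1.$$
\end{lemme}

\pf By lower semicontinuity, a pointwise $L^1_{loc}$ limit of compositions of entropy semigroups does not increase $\dd$. The images $w$ of a given $u\in\V$ under such compositions satisfy $\|\tau_hw-w\|_1\le\|\tau_hu-u\|_1$, so they form a relatively compact subset of $L^1_{loc}$. It is therefore enough to check the pointwise convergence of the primitives.

{\it i)} Let $S_t^\pm$ be the semigroups of the fluxes $\pm u^2/2$, and let $q_t(x)=x^2/(2t)$. The two formulas above give
\begin{equation}\label{hull}
\Psi_{S_t^-S_t^+u}=(\Psi_u+q_t)^{**}-q_t.
\end{equation}
This function is $1$-Lipschitz and lies between $\Psi_u^{**}$ and $\Psi_u$. Its cluster points as $t\to\infty$ are convex, so it converges to $\Psi_u^{**}$. Finally $\Psi_u^{**}$ has the same asymptotes as $\Psi_u$.

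{\it ii)} For the concave flux $f(u)=c\min(u/\eta,1)$, with $c,\eta>0$, we have
$$\Psi_{S_1u}(x)=\max_{0\le\lambda\le1}\bigl\{\Psi_u(x-\lambda c/\eta)-(1-\lambda)c\bigr\}.$$
The choices $\lambda=0$ and $\lambda=1$ bound this from below by $(\Psi_u(x)-c)_+$. Separating the cases $\lambda\le\sqrt\eta$ and $\lambda\ge\sqrt\eta$, we bound it from above by
$$\max\bigl\{\Psi_u(x)-c+c\sqrt\eta,\ \Psi_u(x-c/\sqrt\eta)\bigr\}.$$
Letting $\eta\to0$, we see that $R_{c,0}$ is a limit of semigroups.

The reflection $u(x)\mapsto1-u(-x)$ conjugates the semigroups of $f(u)$ and $f(1-u)$, and it conjugates $R_{c,0}$ and $R_{0,c}$. So $R_{0,c}$ is also such a limit. Lastly $R_{c_1,c_2}=R_{c_1,0}R_{0,c_2}$.\fin

The map $R$ cuts off the two ends of a front. If $x_1\le x_2$ satisfy $\Psi_u(x_1)=c_1$ and $\Psi_u(x_2)=x_2-m_u+c_2$, then $Ru$ equals $0$ to the left of $x_1$, $u$ on $]x_1,x_2[$ and $1$ to the right of $x_2$. If moreover $x_1<x_2$ and $\Psi_u$ lies above its chord on $[x_1,x_2]$, then
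\begin{equation}\label{two}
(PRu)_x=a\,\delta_{x_1}+(1-a)\,\delta_{x_2},
\end{equation}
where $a$ is the slope of the chord.

\begin{lemme}\label{cont}
For $u,v\in\V$ we have $|m_u-m_v|\le\dd(u,v)$ and $\|\Psi_u-\Psi_v\|_{L^\infty}\le3\,\dd(u,v)$.
\end{lemme}

\pf Let $r=\dd(u,v)<\infty$. By \eqref{quant} and Lemma \ref{maps}, $\|PRu-PRv\|_1\le r$ for all $c_1,c_2\ge0$. The choice $c_1=c_2=0$ gives the first bound.

Now fix $x$, and take $c_1=\Psi_u(x)$ and $c_2=\Psi_u(x)-x+m_u$, so that $Ru=H(.-x)$. The minimum in $y$ of $\Psi(y)-(y-x)/2$ does not change when $\Psi$ is replaced by $\Psi^{**}$. It equals $0$ for $\Psi=\Psi_{Ru}$, so it is at most $r$ for $\Psi=\Psi_{Rv}$. Hence there is a point $y$ such that
$$\max\{\Psi_v(y)-\Psi_u(x),\ 0,\ y-x-r\}\le r+(y-x)/2.$$
The last two entries give $|y-x|\le4r$. The first one then gives
$$\Psi_v(x)\le\Psi_v(y)+(x-y)_+\le\Psi_u(x)+r+|y-x|/2\le\Psi_u(x)+3r.$$
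We conclude by symmetry.\fin

\subsection{Proof of Theorem \ref{thR}, part i)}

Let $u\ge H$ and $M=1$. Then $\Psi_u(x)=x-m_u$ for $x\ge0$. The same holds for $\Psi_u^{**}$, so $Pu\ge H$. By \eqref{GH}, $G_{u,H}(h)=\Psi_u(-h)$. Consequently $K_{u,H}(\theta)$ equals $\inf_{x\in\R}(\Psi_u(x)-\theta x)$ for $\theta\le1$, and equals $\Psi_u(0)$ for $\theta\ge1$. These numbers do not change when $u$ is replaced by $Pu$. Since $PH=H$, we get
$$E_{p,1}(u,H)=E_{p,1}(Pu,H)=W_p((Pu)_x,H_x)\le\dd(Pu,H)\le\dd(u,H).$$
\fin

For example, let $u=H+{\bf 1}_{[-1-\eps,-1]}$. Then $\dd(u,H)^p\ge\eps(1+\eps)^{p-1}$, whereas $C_{p,3}(u,H)\le\eps$.

\subsection{Proof of Theorem \ref{thR}, part ii)}

Suppose that such a curve exists. We parametrize it as a $1$-Lipschitz curve $(u_s)_{0\le s\le L}$ with $u_0\notin\U$ and $u_L\in\U$.

\medskip
{\it Step 1: regularization.} We use the smoothing procedure of Lasry and Lions \cite{LL}. Choose $t$ so large that $\Psi_{u_0}+q_t$ is not convex. For $u\in\V$ put $\phi=(\Psi_u+q_t)^{**}$. By \eqref{hull}, the primitive of $S^+_{t/2}S_t^-S_t^+u$ is
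$$\inf_y\Bigl\{\phi(y)-\frac{y^2}{2t}+\frac{(x-y)^2}t\Bigr\}=e(2x)-\frac{x^2}t,\qquad\text{where}\quad e(z)=\inf_y\Bigl\{\phi(y)+\frac{(y-z)^2}{2t}\Bigr\}.$$
Since $\phi$ is convex, $e$ has a $1/t$-Lipschitz derivative. If $\phi$ is affine on an interval, then $e$ is affine on a translate of it. This happens for $u=u_0$, by the choice of $t$.

We replace each $u_s$ by $S^+_{t/2}S_t^-S_t^+u_s$. The new curve is still $1$-Lipschitz and ends in $\U$. The functions $u_s$ are now uniformly Lipschitz in $x$, and $u_0$ is affine with negative slope on some interval.

Write $m_s=m_{u_s}$ and $\psi_s(y)=\Psi_{u_s}(y+m_s)$. By Lemma \ref{cont}, $m_s$ is continuous in $s$, and so is $\psi_s$ in the uniform norm. Since the $\psi_s'$ are uniformly Lipschitz, $\psi_s'$ is also continuous in $s$ in the uniform norm.

Fix a compact interval $I$ of positive length on which $\psi_0'$ is affine and strictly decreasing, with values in $]0,1[$. Let
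$$\Sigma=\{s\in[0,L];\ \psi_s=\psi_0\text{ on }I\}.$$
This set is closed and contains $0$. It does not contain $L$, because $\psi_L$ is convex. We reach a contradiction by showing that $\Sigma$ is open in $[0,L]$.

\medskip
{\it Step 2: the slopes of the chords are conserved.} Let $s_0\in\Sigma$. For $s$ near $s_0$, the derivative $\psi_s'$ stays in a compact subset of $]0,1[$ on a neighbourhood of $I$. So for $y,z\in I$ the equations
\begin{equation}\label{ys}
\psi_s(y_s)=\psi_0(y),\qquad\psi_s(z_s)-z_s=\psi_0(z)-z
\end{equation}
define points $y_s$ and $z_s$. They tend to $y$ and $z$, uniformly on $I$, as $s\to s_0$. Note that $y_s$ does not depend on $z$, nor $z_s$ on $y$.

Consider the pairs $(y,z)\in I^2$ with $z-y\ge|I|/3$. On $[y,z]$, the difference between $\psi_{s_0}$ and its chord is a concave parabola whose slopes at the two ends are bounded away from zero. A $\mathcal C^1$-small perturbation of this parabola which vanishes at the ends is nonnegative. Hence there is an interval $J$, a neighbourhood of $s_0$ in $[0,L]$ independent of the pair, such that $\psi_s$ lies above its chord on $[y_s,z_s]$ for all $s\in J$. Let $a_s$ be the slope of this chord.

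We apply \eqref{two} with $c_1=\psi_0(y)$ and $c_2=\psi_0(z)-z$. These constants are nonnegative and do not depend on $s$, and
$$(PRu_s)_x=a_s\,\delta_{y_s+m_s}+(1-a_s)\,\delta_{z_s+m_s}.$$
After shrinking $J$, we may assume that $(z_s+m_s)-(y_{s'}+m_{s'})\ge|I|/6$ for all $s,s'\in J$. The generalized inverses of $PRu_s$ and $PRu_{s'}$ then differ by at least $|I|/6$ between the levels $a_s$ and $a_{s'}$. By \eqref{quant} and Lemma \ref{maps},
$$\frac{|I|}6\,|a_s-a_{s'}|^{1/p}\le\dd(PRu_s,PRu_{s'})\le|s-s'|.$$
Since $p>1$, the slope $a_s$ is constant on $J$. Its value is $a(y,z)=\psi_0'(\frac{y+z}2)$.

By \eqref{ys}, $a_s(z_s-y_s)=z_s+c_2-c_1$. Subtracting the same identity at $s_0$, we find for all $s\in J$
\begin{equation}\label{rel}
a(y,z)\,(y_s-y)+\bigl(1-a(y,z)\bigr)(z_s-z)=0.
\end{equation}

{\it Step 3: the arc is rigid.} Fix $s\in J$. Let $y$ range over the left third of $I$ and $z$ over the right third. If one of the displacements $y_s-y$ and $z_s-z$ is nonzero at one point, then by \eqref{rel} both are nonzero everywhere, and
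$$\log\frac{a(y,z)}{1-a(y,z)}=\log|z_s-z|-\log|y_s-y|.$$
The right-hand side is the sum of a function of $y$ and a function of $z$, so the mixed second derivative of the left-hand side vanishes. But $a(y,z)$ is a nonconstant affine function of $y+z$. Hence $a\mapsto\log(a/(1-a))$ would be affine on an interval, which is false.

So these displacements vanish, in particular at the two end points of $I$. Every point of $I$ is at distance at least $|I|/3$ from one of the end points. Applying \eqref{rel} to the pair so formed, we see that one of the two displacements of this point vanishes. In either case \eqref{ys} shows that $\psi_s=\psi_0$ there. Thus $J\subset\Sigma$, and $\Sigma$ is open.\fin

\section{Extension to viscous conservation laws}\label{s6}

Let $A:\R\to\R$ be nondecreasing and locally Lipschitz, and consider
\begin{equation}\label{visc}
u_t+\operatorname{div}f(u)=\Delta A(u),\qquad t>0,\ x\in\R^N.
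\end{equation}
The choice $A(u)=\nu u$ gives the viscous conservation law. For each bounded initial datum, \eqref{visc} has a unique bounded entropy solution, and the solution operators satisfy \eqref{Tc} (see \cite{EJ}). By uniqueness they commute with translations and fix constants. Section \ref{s3} uses no other property, so we obtain the following result.

\begin{theo}
Let $u$ and $\tilde u$ be the entropy solutions of \eqref{visc} with initial data $u^0,\tilde u^0\in L^\infty(\R^N)$. Then for all $t\ge0$
$$E_{p,M}(u(t,.),\tilde u(t,.))\le E_{p,M}(u^0,\tilde u^0).$$
If $u^0$ and $\tilde u^0$ belong to $BV_M$, then so do $u(t,.)$ and $\tilde u(t,.)$, and
$$D_{p,M}(u(t,.),\tilde u(t,.))\le D_{p,M}(u^0,\tilde u^0).$$
\end{theo}

\end{document}
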